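\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\rat}{\dashrightarrow}
\renewcommand{\setminus}{\smallsetminus}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{crit}[thm]{Criteria}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Algebraic stability on heavy/light Hassett spaces via limits of polynomials}
\author{Claude}
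\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi:S^2\to S^2$ be a branched covering with $n$ post-critical points and a fully ramified point of period $\ell$. Under a further condition on the critical points, Koch attached to $\phi$ a meromorphic self-map $R_\phi$ of $\M_{0,n}$. Ramadas proved that $R_\phi$ is algebraically stable on the Hassett space with $\ell$ heavy and $n-\ell$ light points. We give a short proof of this theorem. Its main step is to take the limit of one normalized sequence of polynomials. It does not use admissible covers, the homology of moduli spaces, or algebraic stability on the Deligne--Mumford compactification.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:Intro}

Let $\phi:S^2\to S^2$ be an orientation-preserving branched covering of degree $d\ge2$. We assume that its \emph{post-critical set}
$$\bP=\{\phi^N(c)\mid c\text{ a critical point of }\phi,\ N>0\}$$
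is finite, with $\abs{\bP}\ge3$. A point is \emph{fully ramified} if $\phi$ has local degree $d$ there; such a point is the only preimage of its image. Pulling back complex structures along $\phi$ gives Thurston's self-map of the Teichm\"uller space of $(S^2,\bP)$ \cite{DH93}. That space covers the moduli space $\M_{0,\bP}$ of injections $\bP\to\CP^1$ modulo M\"obius transformations. Koch \cite{Koc13} showed that the inverse of Thurston's map descends to a dominant rational map $R_\phi:\M_{0,\bP}\rat\M_{0,\bP}$ whenever $\phi$ satisfies both of the following conditions.

\begin{crit}\label{crit:K}\leavevmode
\begin{enumerate}
\item Some point $p_\infty\in\bP$ is periodic and fully ramified.
\item The critical points other than $p_\infty$ are all periodic, or there is only one of them.
\end{enumerate}
\end{crit}

On a smooth projective compactification $X$ of $\M_{0,\bP}$, the map $R_\phi$ acts on cohomology by pullback. It is \emph{algebraically stable} on $X$ if $(R_\phi^N)^*=(R_\phi^*)^N$ on $H^{k,k}(X)$ for all $k$ and all $N>0$. When $p_\infty$ is fixed, Koch proved that $R_\phi$ is a morphism of $\CP^{\abs{\bP}-3}$, so it is stable there. Stability on the Deligne--Mumford space $\Mbar_{0,\bP}$ was proved by Koch and Roeder \cite{KR16} for a family of bicritical maps, and by Koch, Ramadas and Speyer in general; see \cite{Ram18}.

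Ramadas then found a compactification adapted to the period $\ell$ of $p_\infty$. For $\ell\ge2$, let $X_\ell$ be the Hassett space in which the $\ell$ points of the cycle of $p_\infty$ are heavy and the other points are light (Section \ref{sec:Hassett}). Let $X_1=\CP^{\abs{\bP}-3}$ be the space of nonconstant maps $\bP\setminus\{p_\infty\}\to\C$ modulo affine transformations of $\C$.

\begin{thm}[Ramadas {\cite[Theorem 1.2]{Ram21}}]\label{thm:Main}
Suppose that $\phi$ satisfies Criteria \ref{crit:K} and that $p_\infty$ has period $\ell$. Then $R_\phi$ is algebraically stable on $X_\ell$.
\end{thm}

The purpose of this paper is to give a simpler proof of Theorem \ref{thm:Main}.

\subsection{Dynamical degrees}
The $k$-th dynamical degree of $R_\phi$ is the exponential growth rate of the operators $(R_\phi^N)^*$ on $H^{k,k}$. By Theorem \ref{thm:Main}, it is the spectral radius of the single operator $R_\phi^*$ on $H^{k,k}(X_\ell)$. Ramadas deduces that it is an algebraic integer of degree at most $\dim H^{k,k}(X_\ell)$ \cite[Corollary 1.3]{Ram21}. This bound improves as $\ell$ decreases.

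\subsection{Earlier work and the proof of Theorem \ref{thm:Main}}
The proof in \cite{Ram21} starts from stability on $\Mbar_{0,\bP}$ and descends it to $X_\ell$. This requires the kernel of $H_*(\Mbar_{0,\bP})\to H_*(X_\ell)$ to be invariant. The kernel is spanned by boundary strata \cite{Ram18}, and its invariance is derived from the stratification of the Harris--Mumford space of admissible covers \cite{HM82}. Ramadas also deduces from that stratification that the graph of $R_\phi$ is finite over the target $X_\ell$ \cite[Remark 4.8]{Ram21}.

We prove this finiteness directly. For $\ell\ge2$ the argument has three steps.
\begin{enumerate}
\item A point of $X_\ell$ is determined, up to finitely many choices, by the cross-ratios that involve $p_\infty$ and a second heavy point (Lemma \ref{lem:cross}).
\item Each such cross-ratio takes finitely many values on a fiber of the graph (Proposition \ref{prop:finite}). Indeed, put the two heavy points, and also their images, at $\infty$ and $0$. The rational functions that define $R_\phi$ become polynomials vanishing at $0$, so after scaling they have a nonconstant limit. Only finitely many limits are possible.
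\item A map whose graph is finite over the target is algebraically stable (Lemma \ref{lem:stable}).
\end{enumerate}

Our contribution is the argument for step (2), which replaces every use of admissible covers. Step (3) is a known criterion; see Amerik \cite{Ame09}, Dinh--Sibony \cite[Proposition 5.3.5]{DS09} and Roeder \cite{Roe15}. Koch and Roeder applied it on $\Mbar_{0,\bP}$ in \cite{KR16}. We include a proof, following Roeder. Step (1) adapts the classical description of stable genus zero curves by cross-ratios \cite{GHP88}; cross-ratios are also used for heavy/light spaces in \cite{CHMR16}. Rescaling a degenerating sequence of maps to obtain a nonconstant limit is a standard device in complex dynamics; see Kiwi \cite{Kiw15} and Arfeux \cite{Arf17}. The case $\ell=1$ is Koch's theorem, which \cite{Ram21} quotes. For completeness we reproduce her argument.

\subsection{Organization}
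Section \ref{sec:Hassett} treats Hassett spaces and their cross-ratios. Section \ref{sec:Hurwitz} recalls the definition of $R_\phi$ and the criterion for stability. Section \ref{sec:Poly} contains the limit argument, and Section \ref{sec:Proof} concludes the proof.

\subsection{Conventions}
All varieties are complex, and cohomology has complex coefficients. Limits are taken in the classical topology. The critical points and critical values of a polynomial are those in $\C$. Numbered references to \cite{BEKP09,Ram21,Roe15} follow the arXiv versions.

\section{Heavy/light compactifications of $\M_{0,\bP}$}\label{sec:Hassett}

\subsection{Weighted stable curves}
Fix $\bH\subseteq\bP$ with $\abs{\bH}\ge2$. The elements of $\bH$ are \emph{heavy} and have weight $1$. The other elements are \emph{light} and have a rational weight $\epsilon>0$ with $\epsilon\abs{\bP\setminus\bH}<1$.

\begin{Def}
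Let $\bQ\subseteq\bP$ have total weight greater than $2$. A \emph{weighted stable curve} marked by $\bQ$ is a nodal tree of projective lines with a smooth marked point for each element of $\bQ$, subject to two conditions. First, only light markings may coincide. Second, each component is \emph{stable}: its number of nodes plus the weight of its markings exceeds $2$.
\end{Def}

\begin{thm}[Hassett {\cite[Theorems 2.1 and 4.3]{Has03}}]\label{thm:Hassett}
Weighted stable curves marked by $\bQ$ are parametrized by a smooth projective compactification of $\M_{0,\bQ}$. If $\bQ'\subseteq\bQ$ also has weight greater than $2$, then forgetting the markings outside $\bQ'$ and successively contracting unstable components defines a morphism between the two compactifications.
\end{thm}

We write $X_\bH$ for this compactification of $\M_{0,\bP}$. If $\bH$ is the cycle of $p_\infty$ and $\ell\ge2$, then $X_\bH=X_\ell$.

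\subsection{Cross-ratios}
Let $a,h,i,j\in\bP$ be distinct, with $a$ and $h$ heavy. Define a function on $\M_{0,\bP}$ by
$$\chi_{a,h}^{i,j}([z])=\frac{z(i)}{z(j)},\qquad\text{where $z:\bP\to\CP^1$ is normalized by $z(a)=\infty$, $z(h)=0$.}$$
The set $\{a,h,i,j\}$ has weight greater than $2$. Its Hassett space is a smooth compactification of $\M_{0,4}$, which this function identifies with $\CP^1$. By Theorem \ref{thm:Hassett}, the function therefore extends to a morphism $\chi_{a,h}^{i,j}:X_\bH\to\CP^1$. We call these morphisms the \emph{cross-ratios} of $X_\bH$.

\begin{lem}\label{lem:cross}
Fix $a\in\bH$. Only finitely many points of $X_\bH$ can share the same values of all the cross-ratios $\chi_{a,h}^{i,j}$.
\end{lem}

\begin{proof}
There are finitely many marked dual trees. So it is enough to recover a weighted stable curve $C$ from its dual tree and its cross-ratios.

Let $D$ be a component of $C$. Every branch of $C$ attached to $D$ contains a component with only one node. The markings on that component weigh more than $1$, so one of them is heavy. Using only the dual tree, choose one heavy marking on each branch, choosing $a$ whenever possible. Let $\bQ$ consist of these markings and the markings on $D$. Then $a\in\bQ$. Since $D$ is stable, $\bQ$ has weight greater than $2$, so it contains a second heavy element $h$.

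For $q\in\bQ$, let $t_q\in D$ be the point marked by $q$, or the node leading to it. Choose a coordinate on $D$ with $t_a=\infty$ and $t_h=0$; the other $t_q$ then lie in $\C^*$. Take distinct $i,j\in\bQ\setminus\{a,h\}$ and forget all markings but $a,h,i,j$. Each branch keeps at most one marking and is contracted, which leaves $(D;\infty,0,t_i,t_j)$. Hence $\chi_{a,h}^{i,j}(C)=t_i/t_j$. These ratios determine $D$, with its nodes and markings, up to isomorphism. The dual tree says how to glue the components.
\end{proof}

\section{Hurwitz correspondences and the action on cohomology}\label{sec:Hurwitz}

\subsection{The map $R_\phi$}\label{sec:R}
We recall Koch's construction \cite{Koc13}; see also \cite[Sections 1.2 and 3.1]{Ram21}. Consider rational functions $f$ with markings $z,w:\bP\to\CP^1$ of the form
\begin{equation}\label{eq:f}
f=\beta\circ\phi\circ\alpha^{-1},\qquad z=\alpha|_\bP,\qquad w=\beta|_\bP,
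\end{equation}
where $\alpha,\beta:S^2\to\CP^1$ are orientation-preserving homeomorphisms. Up to independent M\"obius changes of source and target, the triples $(f,z,w)$ form an irreducible variety $\cH_\phi$. The map $\pi_1:(f,z,w)\mapsto[w]$ is a finite covering of $\M_{0,\bP}$. Under Criteria \ref{crit:K} the map $\pi_2:(f,z,w)\mapsto[z]$ is birational, and by definition $R_\phi=\pi_1\circ\pi_2^{-1}$.

Thus $R_\phi$ is dominant, and it restricts to a morphism $U\to\M_{0,\bP}$ on a dense Zariski open set $U\subseteq\M_{0,\bP}$ with the following property. If $z$ represents a point of $U$ and $w$ represents its image, then there is a rational function $f$ as in \eqref{eq:f}. In particular:
\begin{itemize}
\item $f$ has degree $d$ and is fully ramified at $z(p_\infty)$;
\item $f(z(p))=w(\phi(p))$ for all $p\in\bP$;
\item every critical value of $f$ lies in $w(\bP)$.
\end{itemize}

\subsection{Pullback on cohomology}
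Let $X$ be a smooth projective variety of dimension $m$, and let $R:X\rat X$ be a dominant rational map. Write $I_R$ for its indeterminacy locus and $\Gamma_R\subseteq X\times X$ for the closure of its graph. A class $\gamma\in H^{2m}(X\times X)$ induces the operator $\xi\mapsto\pr_{1*}(\gamma\smile\pr_2^*\xi)$ on $H^*(X)$. The pullback $R^*$ is the operator induced by $[\Gamma_R]$. If $S$ is a second dominant rational self-map, the usual formula for composing correspondences says that $R^*\circ S^*$ is induced by
\begin{equation}\label{eq:compose}
\pr_{13*}\bigl([\Gamma_R\times X]\smile[X\times\Gamma_S]\bigr).
\end{equation}
This is a formal consequence of the projection formula; see \cite[Section 16.1]{Ful98} or \cite[Proposition 1.1]{Roe15}.

\begin{lem}[cf.\ \cite{Ame09,DS09,Roe15}]\label{lem:stable}
If $\pr_2:\Gamma_R\to X$ has finite fibers, then $(R^N)^*=(R^*)^N$ on $H^*(X)$ for all $N>0$.
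\end{lem}

\begin{proof}
By induction it suffices to show that $(S\circ R)^*=R^*\circ S^*$ for every dominant $S$. Let
$$Z=(\Gamma_R\times X)\cap(X\times\Gamma_S)\subseteq X^3.$$
Since $X^3$ is smooth, each irreducible component of $Z$ has dimension at least $m$. The projection $\pr_{23}:Z\to\Gamma_S$ has finite fibers. So each component has dimension exactly $m$ and maps onto $\Gamma_S$, hence onto the middle factor $X$.

The subset $I_S\cup\pr_2(\Gamma_R\cap(I_R\times X))$ of that factor has dimension less than $m$. Therefore every component of $Z$ meets the open subset
$$Z^\circ=\{(x,R(x),S(R(x)))\mid x\notin I_R,\ R(x)\notin I_S\}.$$
This subset is irreducible, so $Z$ is irreducible. Near a point of $Z^\circ$ the two varieties are cut out by $x_2=R(x_1)$ and by $x_3=S(x_2)$, so they meet transversally there. The cup product in \eqref{eq:compose} is thus $[Z]$. As $\pr_{13}$ maps $Z$ birationally onto $\Gamma_{S\circ R}$, the class \eqref{eq:compose} equals $[\Gamma_{S\circ R}]$.
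\end{proof}

\section{Limits of polynomials}\label{sec:Poly}

\subsection{Polynomials with prescribed critical values}
We need the classical finiteness of the set of branched covers with given branch points, in the following form.

\begin{lem}\label{lem:poly}
Let $V\subset\C$ be finite. Let $G(V)$ be the set of nonconstant polynomials $g$ of degree at most $d$ such that $V$ contains $g(0)$, $g(1)$ and all critical values of $g$. Then $G(V)$ is finite.
\end{lem}

\begin{proof}
Each $g\in G(V)$ restricts to a covering of $\C\setminus V$ of degree at most $d$. Since $\pi_1(\C\setminus V)$ is finitely generated, there are finitely many such coverings up to isomorphism. An isomorphism between the coverings given by $g$ and $g_0$ is holomorphic and extends across the punctures, so $g=g_0\circ A$ with $A$ affine. The map $A$ is determined by $A(0)$ and $A(1)$, which lie in the finite set $g_0^{-1}(V)$.
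\end{proof}

\subsection{Polynomials and weighted stable curves}
The next proposition is the main step.

\begin{prop}\label{prop:finite}
Let $\phi$ satisfy Criteria \ref{crit:K}. Let $\bH\subseteq\bP$ satisfy $p_\infty\in\bH$, $\phi(\bH)\subseteq\bH$ and $\abs{\bH}\ge2$. Let $\Gamma\subseteq X_\bH\times X_\bH$ be the closure of the graph of $R_\phi$. Then $\pr_2:\Gamma\to X_\bH$ has finite fibers.
\end{prop}

\begin{proof}
Put $a=p_\infty$ and fix $y\in X_\bH$. Let $V\subset\C$ be the finite set consisting of $0$, $1$ and the finite values taken at $y$ by the cross-ratios of $X_\bH$. Let $(x,y)\in\Gamma$, and suppose that a cross-ratio $\lambda=\chi_{a,h}^{i,j}(x)$ is not $\infty$. We will show that
\begin{equation}\label{eq:claim}
g(\lambda)\in V\quad\text{for some }g\in G(V).
\end{equation}
By Lemma \ref{lem:poly}, this leaves finitely many possible values for each $\chi_{a,h}^{i,j}(x)$. By Lemma \ref{lem:cross}, it then leaves finitely many possibilities for $x$.

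\emph{Normalization.} The points $b=\phi(a)$ and $k=\phi(h)$ are heavy. They are distinct, because $a$ is the only preimage of $b$. Choose points $[z_\nu]\in U$, with images $[w_\nu]=R_\phi([z_\nu])$, such that $[z_\nu]\to x$ and $[w_\nu]\to y$. Take representatives with
$$z_\nu(a)=\infty,\quad z_\nu(h)=0,\quad z_\nu(j)=1,\qquad w_\nu(b)=\infty,\quad w_\nu(k)=0.$$
Then $z_\nu(i)\to\lambda$. The associated rational function $f_\nu$ of Section \ref{sec:R} is a polynomial of degree $d$ with $f_\nu(0)=0$. We are still free to multiply $f_\nu$ and $w_\nu$ by a common nonzero scalar.

\emph{The limit.} Scale so that the largest coefficient of $f_\nu$ has absolute value $1$. Along a subsequence, $f_\nu$ converges coefficientwise to a polynomial $g$, and $w_\nu(r)$ converges to some $w(r)\in\CP^1$ for each $r\in\bP$. Since $g\ne0$ and $g(0)=0$, the polynomial $g$ is nonconstant.

We can further arrange that
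\begin{equation}\label{eq:wV}
w(\bP)\subseteq V\cup\{\infty\}.
\end{equation}
This is clear if $w$ takes only the values $0$ and $\infty$. Otherwise pick $s$ with $w(s)\in\C^*$, and divide $f_\nu$, $w_\nu$, $g$ and $w$ by the constant $w(s)$. Now $w$ takes the values $\infty,0,1$ at $b,k,s$. For every other $r$ we have
$$w(r)=\lim_\nu\frac{w_\nu(r)}{w_\nu(s)}=\lim_\nu\chi_{b,k}^{r,s}([w_\nu])=\chi_{b,k}^{r,s}(y),$$
because $b$ and $k$ are heavy. This proves \eqref{eq:wV}.

\emph{Values of the limit.} Passing to the limit in $f_\nu(z_\nu(p))=w_\nu(\phi(p))$ for $p=h,j,i$ shows that $g(0)$, $g(1)$ and $g(\lambda)$ lie in $w(\bP)$. Next let $c$ be a critical point of $g$. As $g'$ is not identically zero, Hurwitz's theorem gives critical points $c_\nu$ of $f_\nu$ with $c_\nu\to c$. Since $f_\nu(c_\nu)\in w_\nu(\bP)$, we get $g(c)\in w(\bP)$. All these values of $g$ are finite, so they lie in $V$ by \eqref{eq:wV}. This proves \eqref{eq:claim}.
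\end{proof}

\section{Algebraic stability of $R_\phi$ on Hassett spaces}\label{sec:Proof}

\begin{thm}\label{thm:general}
Let $\phi$ satisfy Criteria \ref{crit:K}. Let $\bH\subseteq\bP$ satisfy $p_\infty\in\bH$, $\phi(\bH)\subseteq\bH$ and $\abs{\bH}\ge2$. Then $R_\phi$ is algebraically stable on $X_\bH$.
\end{thm}

\begin{proof}
Combine Proposition \ref{prop:finite} with Lemma \ref{lem:stable}.
\end{proof}

Taking $\bH$ to be the cycle of $p_\infty$ proves Theorem \ref{thm:Main} for $\ell\ge2$. Pullback by morphisms is functorial, so the case $\ell=1$ follows from the next result. Both the statement and the method are Koch's \cite{Koc13}; see also \cite[Proposition 3.2]{BEKP09}.

\begin{prop}[Koch]
If $\phi$ satisfies Criteria \ref{crit:K} and fixes $p_\infty$, then $R_\phi$ extends to a morphism $X_1\to X_1$.
\end{prop}

\begin{proof}
Let $\bP'=\bP\setminus\{p_\infty\}$ and fix $o\in\bP'$. Normalize all markings so that $p_\infty\mapsto\infty$ and $o\mapsto0$. Then $X_1$ is the projectivization of $E=\{z\in\C^{\bP'}\mid z(o)=0\}$, and the map $f$ in \eqref{eq:f} is a polynomial. Let $\bA$ consist of $\bP'$ and the critical points of $\phi$ other than $p_\infty$. Then $\phi(\bA)=\bP'$.

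We claim that there are linear forms $L_q$ on $E$, for $q\in\bA$, such that $\alpha(q)=L_q(z)$ for all $z$ in a Zariski dense set. For $q\in\bP'$ take $L_q(z)=z(q)$. If $\bA\ne\bP'$, the second criterion gives $\bA=\bP'\cup\{c\}$, where $c$ is the only critical point besides $p_\infty$. Then $f(t)=u(t-\alpha(c))^d+v$ for some constants $u,v$. The map $\phi:\bP'\to\bP'$ misses $\phi(c)$, so it identifies two distinct points $p,p'$. Hence $z(p)-\alpha(c)=\zeta\,(z(p')-\alpha(c))$ for a $d$-th root of unity $\zeta\ne1$. One value of $\zeta$ occurs for a Zariski dense set of $z$, and we take $L_c(z)=(z(p)-\zeta z(p'))/(1-\zeta)$.

For each $r\in\bP'$ choose $\hat r\in\bA$ with $\phi(\hat r)=r$. Let $m_q+1$ be the local degree of $\phi$ at $q$, and set
$$F_z(t)=\int_{L_{\hat o}(z)}^{t}\ \prod_{q\in\bA}(s-L_q(z))^{m_q}\,ds,\qquad W_r(z)=F_z(L_{\hat r}(z)).$$
The polynomial map $W=(W_r):E\to E$ is homogeneous of degree $d$. For $z$ in our dense set, $f$ is a nonzero multiple of $F_z$. For those $z$ we therefore have
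$$R_\phi([z])=[W(z)]\qquad\text{and}\qquad F_z(L_q(z))=W_{\phi(q)}(z)\quad(q\in\bA).$$
By density, the first equation is an equality of rational maps and the second holds on all of $E$.

If $W(z)=0$, then every $L_q(z)$ is a root of $F_z$. In particular all $d-1$ critical points of $F_z$, counted with multiplicity, are roots. A polynomial of degree $d$ with $e$ distinct roots has exactly $d-e$ critical points among them, so $e=1$. Thus $z(p)=z(o)=0$ for all $p\in\bP'$. So $W$ vanishes only at the origin, and it defines a morphism of $X_1$.
\end{proof}

This completes the proof of Theorem \ref{thm:Main}.

\begin{rem}
Theorem \ref{thm:general} also gives the variant in \cite[Remark 5.2]{Ram21}, where $\bH$ is a union of cycles. For $\bH=\bP$ it gives the stability of $R_\phi$ on $\Mbar_{0,\bP}$ under Criteria \ref{crit:K}, which is the starting point of the proof in \cite{Ram21}. Light points are allowed to map to heavy ones, as happens when a strictly preperiodic critical orbit falls into the cycle of $p_\infty$.
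\end{rem}

\end{document}
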